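\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\subjclass[2020]{Primary 82C10, 82C23; secondary 46L60, 81R50}

\title{Ballistic operator spreading in the Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that observables spread ballistically in the spin-$\frac12$
XXZ chain for every anisotropy $\Delta\neq0$. Asymptotically all the
Hilbert--Schmidt weight of a time-evolved traceless observable lies on
Pauli strings that extend beyond $-wt$ and $wt$, for every $w$ below
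an explicit speed $v_{*}(\Delta)>0$. For the isotropic chain,
$v_{*}=4.85\ldots$ is the butterfly velocity predicted by generalized
hydrodynamics. If $|\Delta|<1$, the mean number of sites occupied by
the strings of a transverse spin lies between $ct/\log^{2}t$ and $Ct$.
\end{abstract}

\keywords{Heisenberg chain, operator spreading, butterfly velocity,
out-of-time-order commutators, non-local charges}

\maketitle

\section{Introduction}

Lieb and Robinson \cite{LR} showed that the support of an observable
in a quantum spin chain grows at most linearly in time. It is
generally expected that, in an interacting translation invariant
chain, it really does grow linearly, even when measured in the
Hilbert--Schmidt norm, that is, at infinite temperature. The
corresponding speed is called the \emph{butterfly velocity} (see
\cite{CLY} for a survey). This picture has been worked out for random
circuits \cite{NVH,KRPS}, for dual-unitary circuits \cite{CL} and for
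chains equivalent to free fermions \cite{LM}. For interacting
integrable Hamiltonians, Gopalakrishnan, Huse, Khemani and Vasseur
\cite{GHKV} predicted that the front travels with the fastest thermal
quasi-particle and that out-of-time-order commutators do not decay
behind it.

To our knowledge, not even the positivity of the butterfly velocity
has been proved for the Heisenberg chain. Magnons over the polarized
state give a lower bound in operator norm, but they live on a subspace
of vanishing relative dimension. Conservation of the energy current
\cite{ZNP} makes the energy correlation spread ballistically, but this
is compatible with a fraction of order $1/t$ of the weight doing so.
The ergodic theorems of Ampelogiannis and Doyon \cite{AD} hold for all
short range interactions, including those for which nothing
propagates.

We show that in the XXZ chain with $\Delta\neq0$ \emph{all} the weight
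of \emph{every} traceless observable spreads at an explicit positive
speed (Theorem \ref{thm:front}). At the isotropic point this speed is
the predicted one. For $|\Delta|<1$ we also determine the growth
exponent of the size of a transverse spin, which bounds
out-of-time-order commutators from below (Theorem \ref{thm:size}). We
do not prove the matching upper bound on the speed, and our bound on
the size falls short of the predicted linear law by a factor
$\log^{2}t$.

The proofs use charges whose densities carry a half-infinite string,
in the sense of Bernard and Felder \cite{BF}. Their algebraic origin
is classical: Sutherland's relation \cite{Su}, fusion \cite{KRS}, and
the quantum group symmetry of Pasquier and Saleur \cite{PS}. That
conjugation by an $R$-matrix acts on Pauli matrices through a spin-one
Lax operator was used, for circuits, in \cite{CHL}. Our main
observation is that wave packets of such a charge move rigidly at an
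explicit speed. A packet that has overtaken the support of an
observable forces the observable to commute with the string, and only
scalars can do so.

\section{Background on the Heisenberg chain}

\subsection{Observables and dynamics}

Let $\fA=\bigotimes_{x\in\mathbb{Z}}M_{2}(\mathbb{C})$, with
normalized trace $\tr$, and let $\fA_{S}$ be the subalgebra of the
sites in $S$. We write $\langle A,B\rangle=\tr A^{*}B$ and
$\|A\|_{r}=(\tr|A|^{r})^{1/r}$, while $\|A\|$ is the operator norm.
The normalized partial trace $\Pi_{S}$ onto $\fA_{S}$ is an orthogonal
projection and contracts the operator norm. We abbreviate
$\Pi_{\leq y}=\Pi_{(-\infty,y]}$, and so on, and
$E_{x}=\Pi_{\mathbb{Z}\setminus\{x\}}$.

We will also use columns and $3\times3$ matrices with entries in
$\fA$. Partial traces and commutators with elements of $\fA$ act on
them entrywise, and their inner product is the sum of the inner
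products of the entries. The $3\times3$ identity is $I$ and the
ordinary matrix trace is $\Tr$.

The XXZ interaction is
\[
h_{x}=\sigma_{x}^{1}\sigma_{x+1}^{1}+\sigma_{x}^{2}\sigma_{x+1}^{2}
+\Delta\,\sigma_{x}^{3}\sigma_{x+1}^{3}.
\]
For a finite interval $\Lambda$, let $H_{\Lambda}$ be the sum of the
$h_{x}$ supported in $\Lambda$ and
$\alpha_{t}^{\Lambda}(A)=e^{itH_{\Lambda}}Ae^{-itH_{\Lambda}}$. Let
$\alpha_{t}=\alpha_{t}^{\mathbb{Z}}$ be the limit dynamics. The
Lieb--Robinson bound \cite{LR,CLY} provides $C$ and $V_{0}$ such that
\begin{equation}\label{eq:LR}
\|\alpha_{t}^{\Lambda}(A)-\alpha_{t}^{[-m,m]}(A)\|
\leq Cn\|A\|e^{V_{0}|t|-(m-n)}
\end{equation}
for $A\in\fA_{[-n,n]}$, $1\leq n\leq m$ and $\Lambda\supset[-m,m]$.

The following setting is used in all proofs. A local observable $A$ is
fixed and $t\to\infty$. We put
\[
N=\lceil Vt\rceil,\qquad\Lambda=[-N,N],\qquad H=H_{\Lambda},\qquad
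X_{s}=\alpha_{s}^{\Lambda}(A)\quad(0\leq s\leq t),
\]
where $V$ is a large constant. By (\ref{eq:LR}), $X_{s}$ is within
$O(e^{-t})$ of $\alpha_{s}(A)$ and of $\fA_{[-N/4,N/4]}$. All other
operators below have polynomially bounded norm. In boundary terms we
therefore treat $X_{s}$ as supported in $[-N/4,N/4]$, at an
exponentially small cost. Error terms are uniform in $s\in[0,t]$.

\subsection{Front and size}

The Pauli strings $P$, that is, the finite products of Pauli matrices
at distinct sites, form an orthonormal basis. The \emph{weight} of $P$
in $X$ is $|\langle P,X\rangle|^{2}$. Thus $\|\Pi_{\leq y}X\|_{2}^{2}$
is the weight of the strings that do not extend beyond $y$. Put
$\epsilon_{x}(X)=\|X-E_{x}X\|_{2}$. The \emph{size} of $X$ is
\begin{equation}\label{eq:size}
\mathcal{S}(X)=\sum_{P}|\mathrm{supp}\,P|\,|\langle P,X\rangle|^{2}
=\sum_{x}\epsilon_{x}(X)^{2}
=\frac{1}{8}\sum_{x}\sum_{j=1}^{3}\|[\sigma_{x}^{j},X]\|_{2}^{2}.
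\end{equation}

\subsection{A family of non-local charges}

Conjugation by $\prod_{x\ \mathrm{odd}}\sigma_{x}^{3}$ changes the
interaction with anisotropy $\Delta$ into minus the interaction with
anisotropy $-\Delta$. Complex conjugation reverses time. Both preserve
supports, so until Theorem \ref{thm:front} we assume $\Delta>0$.

Write $\Delta=\cosh\eta$ with $\eta\in[0,\infty)\cup i(0,\pi/2)$, and
set
\[
\chi(z)=\frac{\sin\eta z}{\eta},\qquad\nu=\frac{\sinh\eta}{\eta}>0,
\]
with $\chi(z)=z$ and $\nu=1$ if $\eta=0$. The numbers
\[
a=\chi(z+i),\qquad b=\chi(z),\qquad c=\chi(i)=i\nu,\qquad d=\chi(z-i)
\]
satisfy $ad=b^{2}-c^{2}$ and $a+d=2\Delta b$. Let $R_{x}(z)$ be the
six-vertex matrix acting on an auxiliary spin and the spin at $x$. It
equals $a$ on $\uparrow\uparrow$ and $\downarrow\downarrow$, and
$\left(\begin{smallmatrix}b&c\\c&b\end{smallmatrix}\right)$ on the
span of $\uparrow\downarrow$ and $\downarrow\uparrow$. Let $\check{R}$
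be the same matrix on the sites $1,2$, multiplied by their
transposition. The Yang--Baxter equation \cite{Ba} reads
\[
\check{R}(z-w)R_{1}(z)R_{2}(w)=R_{1}(w)R_{2}(z)\check{R}(z-w).
\]
As $\check{R}(0)=c$ and $\check{R}'(0)=(h_{1}+\Delta)/2$,
differentiation at $z=w$ gives Sutherland's relation
\begin{equation}\label{eq:Suth}
i[h_{x},R_{x}R_{x+1}]=2\nu\,(R_{x}'R_{x+1}-R_{x}R_{x+1}').
\end{equation}

Take the basis
$(e_{1},\dots,e_{4})=(\sigma^{+},\sqrt{\Delta/2}\,\sigma^{3},-\sigma^{-},1)$
of operators on the auxiliary spin, where
$\sigma^{\pm}=(\sigma^{1}\pm i\sigma^{2})/2$. Define a matrix $M_{x}$
with entries in $\fA_{\{x\}}$ by
$R_{x}^{-1}e_{j}R_{x}=\sum_{k}M_{x}^{jk}e_{k}$. Conjugation by
$R_{x}R_{x+1}$ is then described by $M_{x}M_{x+1}$. The two sides of
(\ref{eq:Suth}) are the derivations $i[h_{x},\cdot]$ and
$2\nu(\partial_{z}-\partial_{w})$ applied to $R_{x}(z)R_{x+1}(w)$ at
$z=w$. Hence (\ref{eq:Suth}) also holds with $M$ in place of $R$.

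With $n=(1+\sigma^{3})/2$ and $\kappa=c\sqrt{2\Delta}$, a direct
multiplication gives
$M=\left(\begin{smallmatrix}F&\psi\\0&1\end{smallmatrix}\right)$, where
\begin{gather*}
F=\frac{b}{ad}\begin{pmatrix}
dn+a(1-n)&\kappa\sigma^{+}&0\\
\kappa\sigma^{-}&b&\kappa\sigma^{+}\\
0&\kappa\sigma^{-}&an+d(1-n)\end{pmatrix},\\
\psi=\frac{c}{2ad}\begin{pmatrix}(d-a)\sigma^{+}\\-\kappa\sigma^{3}\\
(a-d)\sigma^{-}\end{pmatrix}.
\end{gather*}

From now on $z=\lambda+i/2$ with $\lambda$ real, and we regard $F$ and
$\psi$ as functions of $\lambda$. Then $d=\bar{b}$, $\kappa$ is
imaginary, and
\[
|b|^{2}=\chi(\lambda)^{2}+|\chi(i/2)|^{2}>0,\qquad
|a|^{2}=|b|^{2}+|\kappa|^{2}.
\]
As a $6\times6$ matrix, $F$ is $b/(a\bar{b})$ times the direct sum of
two copies of $(a)$ and two copies of
$\left(\begin{smallmatrix}\bar{b}&\kappa\\\kappa&b\end{smallmatrix}\right)$.
So \emph{$F$ is unitary}, and $\det F=(b/\bar{b})^{6}(\bar{a}/a)^{2}$.
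Note also that $E_{x}\psi_{x}=0$ and that $\psi^{*}\psi$ is a positive
scalar.

The matrices $K=F'F^{*}$ and $\widetilde{K}=F^{*}F'$ are skew-adjoint.
Differentiating $\log\det F$, we find that their normalized trace is
$-ip(\lambda)$, where
\[
p(\lambda)=\nu\left(\frac{1}{|b|^{2}}-\frac{4\Delta^{2}-1}{3|a|^{2}}\right)
=\frac{2\nu^{3}\left(2|\chi'(z)|^{2}+\Delta\right)}{3|a|^{2}|b|^{2}}>0.
\]
We define
\begin{equation}\label{eq:v}
v(\lambda)=-2\nu\,\frac{p'(\lambda)}{p(\lambda)},\qquad
v_{*}(\Delta)=v_{*}(-\Delta)=\sup_{\lambda\in\mathbb{R}}v(\lambda).
\end{equation}
Since $p$ is even and not constant, $v_{*}>0$.

The \emph{string}, the \emph{density} and the \emph{charge} are
\[
T_{<x}=F_{-N}F_{-N+1}\cdots F_{x-1},\qquad\Psi_{x}=T_{<x}\psi_{x},
\qquad Q=\sum_{x\in\Lambda}\Psi_{x}.
\]
With $T=T_{<N+1}$ we have
$M_{-N}\cdots M_{N}=\left(\begin{smallmatrix}T&Q\\0&1\end{smallmatrix}\right)$.
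Summing Sutherland's relation for $M$ over the bonds leaves only
boundary terms:
\begin{align}
i[H,T]&=2\nu\,(K_{-N}T-T\widetilde{K}_{N}),\label{eq:HT}\\
i[H,Q]&=2\nu\left(K_{-N}Q+(\psi'-K\psi)_{-N}-T_{<N}\psi_{N}'\right).\label{eq:HQ}
\end{align}

We will repeatedly use the following remark. If each $D_{x}$ is
supported in $(-\infty,x]$ and $E_{x}D_{x}=0$, then the $D_{x}$ are
pairwise orthogonal. This applies to the $\Psi_{x}$, so that
$\|Q\|_{2}=O(\sqrt{t})$.

\subsection{Averages along the string}

For a scalar $3\times3$ matrix $\Gamma$, put
$\cE(\Gamma)=E_{x}(F_{x}^{*}\Gamma F_{x})$.

\begin{prop}\label{prop:string}
Let $\Delta>0$ and $\lambda\in\mathbb{R}$.
\begin{enumerate}
\item $\cE^{r}(\Gamma)\to\frac13(\Tr\Gamma)I$ exponentially fast as
$r\to\infty$.
\item The matrices $\Gamma_{j}=E_{x}(F_{x}^{*}\sigma_{x}^{j}F_{x})$,
$j=1,2,3$, are linearly independent.
\item For fixed $k\in\mathbb{R}$, uniformly in $x\in\Lambda$,
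\[
\left\|T_{<x}(\lambda+k/t)-e^{-ikp(\lambda)(x+N)/t}\,T_{<x}(\lambda)\right\|_{2}\to0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $J$ be the $3\times3$ matrix with ones just above the diagonal and
zeros elsewhere. Up to the common factor $b/(ad)$, the matrix elements
of $F$ in the physical spin are
\[
F_{\uparrow\uparrow}=\diag(d,b,a),\quad
F_{\downarrow\downarrow}=\diag(a,b,d),\quad
F_{\uparrow\downarrow}=\kappa J,\quad
F_{\downarrow\uparrow}=\kappa J^{*}.
\]

(1) The map $\cE$ fixes $I$, preserves the trace and contracts the
Hilbert--Schmidt norm. Suppose that $\cE(\Gamma)=\zeta\Gamma$ with
$|\zeta|=1$ and $\Gamma\neq0$. Since $E_{x}$ is an orthogonal
projection, $F^{*}\Gamma F=\zeta\Gamma$. So $\Gamma^{*}\Gamma$
commutes with $J$ and $J^{*}$, and is scalar. Then $\Gamma$ is
invertible and $F_{\uparrow\uparrow}$ is similar to
$\zeta F_{\uparrow\uparrow}$. As $|a|>|b|=|d|$, this forces $\zeta=1$.
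Now $\Gamma$ itself commutes with $J$ and $J^{*}$, and is scalar. Thus
$\cE$ has spectral radius less than $1$ on traceless matrices.

(2) We have $\Gamma_{3}=|\kappa/a|^{2}\diag(-1,0,1)$. The matrix
$E_{x}(F_{x}^{*}\sigma_{x}^{+}F_{x})$ is strictly lower triangular,
and its $(2,1)$ entry is $\kappa(\bar{b}-a)/(2|a|^{2})\neq0$. Its
adjoint corresponds to $\sigma^{-}$. These three matrices are
independent.

(3) Let $\cE_{\mu}(\Gamma)=E_{x}(F_{x}(\lambda)^{*}\Gamma F_{x}(\mu))$.
Tracing out the sites from left to right gives
\[
\langle T_{<x}(\lambda),T_{<x}(\mu)\rangle=\Tr\cE_{\mu}^{x+N}(I).
\]
By (1), the eigenvalue $1$ of $\cE$ is simple and dominant, with right
eigenvector $I$ and left eigenvector $\Tr$. For $\mu$ near $\lambda$
it becomes an eigenvalue
\[
\zeta_{\mu}=1-ip(\lambda)(\mu-\lambda)+O(|\mu-\lambda|^{2})
\]
of the contraction $\cE_{\mu}$, and
$\cE_{\mu}^{r}(I)=\zeta_{\mu}^{r}I+O(|\mu-\lambda|)$ uniformly in $r$.
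For $\mu=\lambda+k/t$ the inner product is therefore
$3e^{-ikp(\lambda)(x+N)/t}+o(1)$. Both strings have norm $\sqrt3$, and
the claim follows.
\end{proof}

\section{The main results}

In the next three propositions $\Delta>0$ and $\lambda$ are fixed,
$p=p(\lambda)$, $v=v(\lambda)$, and $V>|v|$. For a function $f$ on
$\mathbb{R}$ we form the wave packet
\[
Q[f]=\sum_{x\in\Lambda}f(x/t)\Psi_{x}.
\]
If $f$ has compact support in $(-\infty,0)$, the packet and its string
lie to the left of $A$ for large $t$, so they commute with $A$. This
commutation persists when the packet is moved at speed $v$.

\begin{prop}\label{prop:transport}
If $f$ is continuous with compact support in $(-\infty,0)$, then
\[
\left\|\left[Q[f(\cdot-v)],X_{t}\right]\right\|_{2}=o(\sqrt{t}).
\]
\end{prop}

\begin{proof}
Fix $\varepsilon>0$. Choose a finite sum
$g(y)=\sum_{j}g_{j}e^{-ik_{j}py}$, with $k_{j}$ real, such that
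$|g-f|\leq\varepsilon$ on $[-3V,3V]$. Below, constants $C$ do not
depend on $\varepsilon$ or $g$, whereas $o(\cdot)$ and $O(\cdot)$ may.
Put
\begin{gather*}
\lambda_{j}=\lambda+k_{j}/t,\qquad g_{j}(s)=g_{j}e^{ik_{j}p(N+vs)/t},\\
Z_{j}(s)=[Q(\lambda_{j}),X_{s}],\qquad W(s)=\sum_{j}g_{j}(s)Z_{j}(s).
\end{gather*}
By Proposition \ref{prop:string}(3), uniformly in $x$ and $s$,
\begin{equation}\label{eq:packet}
\Big\|\sum_{j}g_{j}(s)T_{<x}(\lambda_{j})
-g\Big(\frac{x-vs}{t}\Big)T_{<x}(\lambda)\Big\|_{2}\to0.
\end{equation}
The same holds for $\Psi_{x}$ in place of $T_{<x}$, and then the
errors at different sites are orthogonal. Hence
\begin{equation}\label{eq:W}
\left\|W(s)-\left[Q[f(\cdot-vs/t)],X_{s}\right]\right\|_{2}
\leq C\varepsilon\sqrt{t}+o(\sqrt{t}).
\end{equation}
In particular $\|W(0)\|_{2}\leq C\varepsilon\sqrt{t}+o(\sqrt{t})$.

We now differentiate in $s$. The Jacobi identity gives
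\[
\dot{Z}_{j}=i[H,Z_{j}]-\left[i[H,Q(\lambda_{j})],X_{s}\right],
\]
and (\ref{eq:v}) gives $\dot{g}_{j}(s)=-2i\nu p'k_{j}g_{j}(s)/t$. We
insert (\ref{eq:HQ}) and expand $K(\lambda_{j})$ to first order. Since
$\|Z_{j}\|_{2}=O(\sqrt{t})$, we obtain
\begin{equation}\label{eq:Wdot}
\dot{W}=i[H,W]-2\nu K_{-N}W
-\frac{2\nu}{t}\sum_{j}k_{j}g_{j}(s)L_{-N}Z_{j}+2\nu B+O(t^{-3/2})
\end{equation}
in the norm $\|\cdot\|_{2}$, where
\[
L=K'(\lambda)+ip'(\lambda),\qquad
B=\sum_{j}g_{j}(s)\left[T_{<N}(\lambda_{j})\psi_{N}'(\lambda_{j}),X_{s}\right].
\]
The first two terms of (\ref{eq:Wdot}) do not contribute to
$\mathrm{Re}\langle W,\dot{W}\rangle$.

For the third term, note that $L$ has trace zero; this is the reason
for the definition of $v$. Fix $r\geq1$ and let $G=T_{<-N+r}(\lambda)$.
As $X_{s}$ is trivial on the first $r$ sites,
\[
Z_{j}=G\widetilde{Z}_{j}+o(1),
\]
where $\widetilde{Z}_{j}$ is the commutator of $X_{s}$ with the charge
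of the interval $[-N+r,N]$ at parameter $\lambda_{j}$. The
$\widetilde{Z}_{j}$ are trivial on the first $r$ sites and have norm
$O(\sqrt t)$. Tracing out these sites,
\[
\langle Z_{l},L_{-N}Z_{j}\rangle
=\langle\widetilde{Z}_{l},\cE^{r-1}(\Gamma)\widetilde{Z}_{j}\rangle+o(t),
\qquad\Gamma=E_{x}(F_{x}^{*}L_{x}F_{x}).
\]
Here $\Tr\Gamma=0$ and $r$ is arbitrary. Proposition
\ref{prop:string}(1) gives $\langle Z_{l},L_{-N}Z_{j}\rangle=o(t)$, so
the third term contributes $o(1)$.

Finally $E_{N}B=0$. So $B$ is orthogonal to every term of $W$ except
\[
W_{N}=\sum_{j}g_{j}(s)[\Psi_{N}(\lambda_{j}),X_{s}].
\]
Since $f((N-vs)/t)=0$, (\ref{eq:packet}) shows that $B$ and $W_{N}$
have norm at most $C\varepsilon+o(1)$. Altogether
\[
\frac{d}{ds}\|W\|_{2}^{2}\leq C\varepsilon^{2}+o(1),
\]
and so $\|W(t)\|_{2}\leq C\varepsilon\sqrt{t}+o(\sqrt{t})$. We
conclude by (\ref{eq:W}), letting $\varepsilon\to0$.
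\end{proof}

We apply this to the part of $X_{t}$ that lags behind the packets.

\begin{prop}\label{prop:commute}
Let $0\leq w<v$ and $Y=\Pi_{\leq wt}X_{t}$. Then $\|[T,Y]\|_{2}\to0$.
\end{prop}

\begin{proof}
Let $\ell=\lfloor wt\rfloor$ and $U=T_{<\ell+1}$. For $x>\ell$ put
\[
U_{x}=F_{\ell+1}\cdots F_{x-1},\qquad
\varphi_{x}=(\psi^{*}\psi)^{-1/2}\,U_{x}\psi_{x},
\]
so that $\varphi_{x}^{*}\varphi_{x}=1$. Choose real continuous
functions $f_{1},\dots,f_{m}$ with disjoint compact supports in
$(w-v,0)$ and $\int f_{k}^{2}=1$. Set
\[
q_{k}=t^{-1/2}\sum_{x}f_{k}(x/t-v)\varphi_{x}.
\]
The columns $q_{k}$ are supported to the right of $\ell$, so they
commute with $Y$, and $\|q_{k}\|_{2}\to1$. Proposition
\ref{prop:transport} says that $\|[Uq_{k},X_{t}]\|_{2}\to0$, that is,
\[
\|q_{k}X_{t}-U^{*}X_{t}Uq_{k}\|_{2}\to0.
\]
Taking the inner product with $q_{k}Y=Yq_{k}$ gives
\begin{equation}\label{eq:pair}
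\tr\left(Y^{*}q_{k}^{*}q_{k}X_{t}\right)
=\tr\Tr\left(Y^{*}U^{*}X_{t}U\,q_{k}q_{k}^{*}\right)+o(1).
\end{equation}

We claim that, with $C$ independent of $m$,
\begin{equation}\label{eq:LLN}
\Big\|\frac1m\sum_{k}q_{k}^{*}q_{k}-1\Big\|_{2}
+\Big\|\frac1m\sum_{k}q_{k}q_{k}^{*}-\frac{I}{3}\Big\|_{2}
\leq\frac{C}{\sqrt{m}}+o(1).
\end{equation}
Expand $q_{k}q_{k}^{*}$ as a double sum and group the terms according
to the larger index $x$. This gives
\[
q_{k}q_{k}^{*}=\frac1t\sum_{x}f_{k}(x/t-v)^{2}\,U_{x}\Gamma_{0}U_{x}^{*}
+\sum_{x}D_{k,x},\qquad
\Gamma_{0}=\frac{E_{x}(\psi_{x}\psi_{x}^{*})}{\psi^{*}\psi}.
\]
Here $D_{k,x}$ is supported in $(-\infty,x]$ and $E_{x}D_{k,x}=0$. For
large $t$ the partial sums of $q_{k}$ have $\|\cdot\|_{2}$-norm at
most $2$, so
\[
\|D_{k,x}\|_{2}\leq Ct^{-1/2}|f_{k}(x/t-v)|.
\]
The supports of the $f_{k}$ are disjoint, so all the $D_{k,x}$ are
orthogonal. They contribute at most $C/\sqrt{m}$ to (\ref{eq:LLN}).
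The matrix $\Gamma=\Gamma_{0}-I/3$ is self-adjoint and traceless, and
\[
\langle U_{x}\Gamma U_{x}^{*},U_{y}\Gamma U_{y}^{*}\rangle
=\Tr\left(\cE^{|x-y|}(\Gamma)\Gamma\right)
\]
decays exponentially in $|x-y|$. So the first sum tends to $I/3$. The
argument for $q_{k}^{*}q_{k}$ is the same, with
$\varphi_{x}^{*}\varphi_{x}=1$ on the diagonal. This proves
(\ref{eq:LLN}).

Average (\ref{eq:pair}) over $k$, and let first $t$ and then $m$ tend
to infinity. As $\|Y\|\leq\|X_{t}\|=\|A\|$, we get
\[
3\langle Y,X_{t}\rangle=\langle UYU^{*},X_{t}I\rangle+o(1).
\]
Both $Y$ and $UYU^{*}$ are supported in $(-\infty,\ell]$, so $X_{t}$
may be replaced by $Y$ on both sides. It follows that
$\|UYU^{*}-YI\|_{2}\to0$. The remaining factors of $T$ commute with
$Y$, which completes the proof.
\end{proof}

An observable that almost commutes with the string has almost no
weight on the Pauli strings that begin at a given site.

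\begin{prop}\label{prop:rigid}
There is $C$, independent of $N$, such that for all
$Y\in\fA_{\Lambda}$ and $x\in\Lambda$,
\[
\|\Pi_{\geq x}Y-\Pi_{\geq x+1}Y\|_{2}^{2}\leq C\|Y\|_{2}\,\|[T,Y]\|_{2}.
\]
\end{prop}

\begin{proof}
Assume $\|Y\|_{2}=1$ and put $\varepsilon=\|[T,Y]\|_{2}\leq2\sqrt3$.
For $-N\leq x\leq N+1$, write $T=T_{<x}T_{\geq x}$ and
\[
Y_{x}=\Pi_{\geq x}Y,\qquad G_{x}=\Pi_{\geq x}(T_{<x}^{*}YT_{<x}).
\]
We have
$\|T_{<x}^{*}YT_{<x}-T_{\geq x}YT_{\geq x}^{*}\|_{2}=\varepsilon$.
Applying $\Pi_{\geq x}$ gives
\[
\|G_{x}\|_{2}\leq\sqrt3\,\|Y_{x}\|_{2}+\varepsilon.
\]
The unitary $T_{<x}$ acts only on $\mathbb{C}^{3}$ and on the sites
that are traced out, so $\Tr G_{x}=3Y_{x}$. Therefore
\[
\|G_{x}-Y_{x}I\|_{2}^{2}=\|G_{x}\|_{2}^{2}-3\|Y_{x}\|_{2}^{2}\leq C\varepsilon.
\]
Since $G_{x+1}=E_{x}(F_{x}^{*}G_{x}F_{x})$, we deduce
\[
\|E_{x}(F_{x}^{*}Y_{x}F_{x})-Y_{x+1}I\|_{2}^{2}\leq C\varepsilon.
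\]
Write $Y_{x}=Y_{x+1}+\sum_{j}\sigma_{x}^{j}B_{j}$ with $B_{j}$
supported to the right of $x$. The left side equals
$\|\sum_{j}\Gamma_{j}B_{j}\|_{2}^{2}$. By Proposition
\ref{prop:string}(2), it dominates a positive multiple of
$\sum_{j}\|B_{j}\|_{2}^{2}=\|Y_{x}-Y_{x+1}\|_{2}^{2}$.
\end{proof}

Running the dynamics backwards now gives the result.

\begin{thm}\label{thm:front}
Let $\Delta\neq0$, and let $v_{*}(\Delta)>0$ be given by (\ref{eq:v}).
For every $A\in\fA$ with $\tr A=0$ and every $w<v_{*}(\Delta)$,
\[
\lim_{t\to\infty}\|\Pi_{\leq wt}\,\alpha_{t}(A)\|_{2}
=\lim_{t\to\infty}\|\Pi_{\geq-wt}\,\alpha_{t}(A)\|_{2}=0.
\]
\end{thm}

\begin{proof}
By reflection symmetry it suffices to treat the first limit. We may
assume that $\Delta>0$, that $w\geq0$ and, by density, that
$A\in\fA_{[-n,n]}$. Choose $\lambda$ with $v(\lambda)>w$. Let
$Y=\Pi_{\leq wt}X_{t}$ and $Y(s)=\alpha_{-s}^{\Lambda}(Y)$ for
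$0\leq s\leq t$. By (\ref{eq:LR}), $Y(s)$ is within $O(e^{-t})$ of
$\fA_{[-N/2,N/2]}$ if $V$ is large. By (\ref{eq:HT}), the commutator
$Z=[T,Y(s)]$ satisfies
\[
\dot{Z}=-i[H,Z]+2\nu\,(K_{-N}Z-Z\widetilde{K}_{N})
\]
up to an exponentially small error. This equation preserves
$\|Z\|_{2}$. So $\|[T,Y(t)]\|_{2}\to0$ by Proposition
\ref{prop:commute}.

Since $\tr A=0$, we have
$A=\sum_{|x|\leq n}(\Pi_{\geq x}-\Pi_{\geq x+1})A$. Proposition
\ref{prop:rigid} then gives $\langle Y(t),A\rangle\to0$. But
\[
\langle Y(t),A\rangle=\langle Y,X_{t}\rangle=\|Y\|_{2}^{2}.\qedhere
\]
\end{proof}

The condition $\Delta\neq0$ is necessary. If $\Delta=0$, then
$\alpha_{t}(\sigma_{0}^{3})$ is quadratic in free fermions, and
$\|\Pi_{\leq0}\alpha_{t}(\sigma_{0}^{3})\|_{2}^{2}\to1/4$.

\begin{cor}
In the isotropic chain, the weight in $\alpha_{t}(A)$ of the Pauli
strings having a site to the left of $-wt$ and a site to the right of
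$wt$ tends to $\|A\|_{2}^{2}$, for every traceless $A\in\fA$ and every
\[
w<\max_{\lambda}\left(\frac{4\lambda}{\lambda^{2}+1/4}
+\frac{4\lambda}{\lambda^{2}+9/4}\right)=4.85\ldots
\]
\end{cor}

\begin{proof}
For $\Delta=1$ we have $\nu=1$ and
$p(\lambda)=2(\lambda^{2}+1/4)^{-1}(\lambda^{2}+9/4)^{-1}$.
\end{proof}

This speed exceeds $4$, the largest speed of a magnon over the
polarized state. At infinite temperature, the thermodynamic Bethe
ansatz \cite{Ta} assigns to a bound state of $m$ magnons the velocity
\[
\frac{4\lambda}{\lambda^{2}+m^{2}/4}+\frac{4\lambda}{\lambda^{2}+(m+2)^{2}/4}.
\]
The case $m=1$ is the fastest, so our lower bound is the butterfly
velocity predicted by the rule of \cite{GHKV}. The proof above does
not use the Bethe ansatz.

\section{Operator size}

In this section $\Delta=\cos\gamma$ with $0<\gamma<\pi$. There are
then two non-local charges whose strings are products of one-site
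rotations. They move in opposite directions, but an observable of
small size cannot tell them apart.

For $\theta=\pm\gamma$ put
\[
u_{x}=e^{i\theta\sigma_{x}^{3}},\qquad u_{<x}=u_{-N}\cdots u_{x-1},\qquad
\Phi_{x}=u_{<x}\sigma_{x}^{+},\qquad Q_{\theta}=\sum_{x\in\Lambda}\Phi_{x}.
\]
The operator $h_{x}+i\sin\theta\,(\sigma_{x}^{3}-\sigma_{x+1}^{3})$
commutes with $u_{x}u_{x+1}$ and with
$\sigma_{x}^{+}+u_{x}\sigma_{x+1}^{+}$. This is the symmetry of
\cite{PS}, and it can be checked on the four basis vectors. Summing
over the bonds gives
\begin{equation}\label{eq:PS}
i[H,Q_{\theta}]=2\sin\theta\,(\Phi_{-N}-\Phi_{N}).
\end{equation}
For $X\in\fA_{\Lambda}$ define
\[
\mathcal{D}(X)=\|[Q_{\gamma},X]\|_{2}^{2}-\|[Q_{-\gamma},X]\|_{2}^{2}.
\]
Let $\rho$ be the automorphism of $\fA$ given by conjugation by
$\prod_{x}e^{i\gamma\sigma_{x}^{3}}$. It commutes with the dynamics.

\begin{prop}\label{prop:virial}
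We have
\[
\mathcal{D}(X_{t})=\mathcal{D}(A)+4t\sin\gamma\,\|\rho(A)-A\|_{2}^{2}+o(1).
\]
\end{prop}

\begin{proof}
By (\ref{eq:PS}) and the Jacobi identity,
\[
\frac{d}{ds}\|[Q_{\theta},X_{s}]\|_{2}^{2}
=4\sin\theta\;\mathrm{Re}\left\langle[Q_{\theta},X_{s}],
[\Phi_{N}-\Phi_{-N},X_{s}]\right\rangle.
\]
Up to exponentially small errors, $[\Phi_{-N},X_{s}]$ vanishes and
$[\Phi_{N},X_{s}]=[u_{<N},X_{s}]\sigma_{N}^{+}$. The latter is
orthogonal to $[\Phi_{x},X_{s}]$ for $x<N$. For both signs of
$\theta$, its squared norm is $\frac12\|\rho(A)-A\|_{2}^{2}$. We
integrate and subtract.
\end{proof}

\begin{prop}\label{prop:sparse}
There is $C=C(\gamma)$ such that, for $N\geq2$ and
$X\in\fA_{\Lambda}$,
\[
|\mathcal{D}(X)|\leq C\|X\|\log N\sum_{x\in\Lambda}\epsilon_{x}(X).
\]
\end{prop}

\begin{proof}
Assume $\|X\|=1$, write $\epsilon_{x}=\epsilon_{x}(X)$, and expand
\[
\|[Q_{\theta},X]\|_{2}^{2}=\sum_{x,y}\langle[\Phi_{x},X],[\Phi_{y},X]\rangle.
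\]
The term $x=y$ equals
$\frac12\|[u_{<x},E_{x}X]\|_{2}^{2}+O(\epsilon_{x})$. Changing the
sign of $\theta$ replaces $u_{<x}$ by its inverse, which does not
change this norm. So the diagonal terms contribute
$O(\sum_{x}\epsilon_{x})$ to $\mathcal{D}(X)$. We bound the terms with
$x<y$ for each $\theta$ separately.

First, for any interval $S\subset\Lambda$,
\begin{equation}\label{eq:L4}
\Big\|\sum_{x\in S}\Phi_{x}\Big\|_{4}^{4}\leq2|S|^{2}.
\end{equation}
Indeed, the trace is invariant under rotation of each single spin
about the third axis. So
$\tr(\Phi_{x_{1}}^{*}\Phi_{x_{2}}\Phi_{x_{3}}^{*}\Phi_{x_{4}})$
vanishes unless $(x_{1},x_{3})$ is a permutation of $(x_{2},x_{4})$.

Next take adjacent intervals $[m_{-},m-1]$ and $[m,m_{+}]$ in
$\Lambda$, each with at most $\ell$ sites. Let $P_{-}$ and $P_{+}$ be
the sums of the $\Phi_{x}$ over them. Put
\[
Q^{(y)}=\sum_{x=y}^{m_{+}}u_{y}\cdots u_{x-1}\sigma_{x}^{+},\qquad
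B_{y}=\sigma_{y}^{+}+i\sin\theta\,\sigma_{y}^{3}Q^{(y+1)}.
\]
Since $u_{y}=\Delta+i\sin\theta\,\sigma_{y}^{3}$, we have
$Q^{(y)}=B_{y}+\Delta Q^{(y+1)}$, and hence
\[
P_{+}=\sum_{y=m}^{m_{+}}\Delta^{y-m}u_{<m}B_{y}.
\]
Now $E_{y}(u_{<m}B_{y})=0$, while $P_{-}$ is trivial at $y$. So
$\langle[P_{-},X],[u_{<m}B_{y},X]\rangle$ vanishes when $X$ is
replaced by $E_{y}X$. Make this replacement in one slot at a time.
H\"older's inequality and (\ref{eq:L4}) bound the total change by
\[
8\epsilon_{y}\|P_{-}\|_{4}\|B_{y}\|_{4}\leq C\ell\epsilon_{y}.
\]
Thus
\begin{equation}\label{eq:block}
|\langle[P_{-},X],[P_{+},X]\rangle|
\leq C\ell\sum_{y\geq m}|\Delta|^{y-m}\epsilon_{y}.
\end{equation}

It remains to partition the pairs $x<y$ into such blocks. Let $r$ be
minimal with $2^{r}\geq2N+1$, and choose $\xi$ uniformly in
$\{1,\dots,2^{r}\}$. Define the \emph{level} of $m$ as the largest
$j\leq r$ such that $2^{j}$ divides $m-\xi$. For $x<y$ in $\Lambda$,
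the interval $(x,y]$ contains a unique point of highest level. The
pairs assigned in this way to a point $m$ of level $j$ are exactly
those with
\[
m-2^{j}\leq x<m\leq y<m+2^{j}.
\]
Their contribution is bounded by (\ref{eq:block}) with $\ell=2^{j}$. A
given $m$ has level $j$ with probability at most $2^{-j}$. Averaging
over $\xi$, we bound the sum over all pairs by
\[
C(r+1)(1-|\Delta|)^{-1}\sum_{y}\epsilon_{y}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:size}
Let $|\Delta|<1$ and let $A$ be a local observable with
$\rho(A)\neq A$, for instance $\sigma_{0}^{1}$ or $\sigma_{0}^{2}$.
There are $c,C>0$ such that, for all large $t$,
\[
\frac{ct}{\log^{2}t}\leq\mathcal{S}(\alpha_{t}(A))\leq Ct.
\]
\end{thm}

\begin{proof}
The upper bound follows from (\ref{eq:LR}). Proposition
\ref{prop:sparse} gives $\mathcal{D}(A)=O(\log t)$, so
$\mathcal{D}(X_{t})\geq ct$ by Proposition \ref{prop:virial}. Applying
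Proposition \ref{prop:sparse} to $X_{t}$ yields
\[
\sum_{|x|\leq N}\epsilon_{x}(X_{t})\geq\frac{ct}{\log t}.
\]
By (\ref{eq:LR}) we may replace $X_{t}$ by $\alpha_{t}(A)$. The
Cauchy--Schwarz inequality gives the lower bound.
\end{proof}

By (\ref{eq:size}) and (\ref{eq:LR}), out-of-time-order commutators
cannot decay like a power of $t$ throughout the light cone:

\begin{cor}
If $|\Delta|<1$, there is $c>0$ such that, for all large $t$,
\[
\max_{x,j}\,\|[\alpha_{t}(\sigma_{0}^{1}),\sigma_{x}^{j}]\|_{2}
\geq\frac{c}{\log t}.
\]
\end{cor}

We do not know how to remove the logarithm, nor how to extend Theorem
\ref{thm:size} to $\sigma_{0}^{3}$ or to $|\Delta|\geq1$.

\end{document}
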